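\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title[The sharp growth rate in Erd\H{o}s 12]{The sharp growth rate for an Erd\H{o}s--S\'ark\"ozy divisibility problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fix $r\geq 2$, let $A$ be a set of positive integers in which no element divides a sum of $r$ larger elements, and let $A(x)$ be its counting function. Writing $\log_k$ for the iterated logarithm, we show that
\[
  A(x)\leq x\exp\left(-\frac{\log_2x\,\log_3x}{\log_4x-\log_5x+O(1)}\right)
\]
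outside a set of logarithmic density zero. We also construct such a set for which the reverse inequality holds at every large $x$. The case $r=2$ determines the optimal rate in the growth problem of Erd\H{o}s and S\'ark\"ozy for sequences with property P, which is part of Erd\H{o}s Problem 12.
\end{abstract}

\maketitle

\section{Introduction}

For a set $A$ of positive integers, write $A(x)=|A\cap[1,x]|$. Fix $r\geq2$. We say that $A$ has \emph{property $P_r$} if there are no distinct $a,b_1,\ldots,b_r\in A$ with
\[
  a<\min(b_1,\ldots,b_r),\qquad a\mid b_1+\cdots+b_r.
\]
Property $P_2$ is the property P of Erd\H{o}s and S\'ark\"ozy \cite{ES}. They proved that it forces $A(x)=o(x)$, and that along a sparse sequence of $x$ the ratio $A(x)/x$ can tend to zero arbitrarily slowly. The growth problem asks how large $A(x)$ can be at \emph{every} large $x$.

The squares of the primes $p\equiv3\pmod4$ give $A(x)\gg\sqrt x/\log x$, and Elsholtz and Planitzer \cite{EP} improved this to $\sqrt x/(\log x)^{1/2+o(1)}$. Erd\H{o}s and S\'ark\"ozy expected that $A(x)<x^{1-c}$ infinitely often, for some $c>0$. For sets of pairwise coprime integers, Schoen \cite{Schoen} proved that $A(x)\ll x^{2/3}$ infinitely often, and Baier \cite{Baier} saved a further logarithm. For general sets the expectation was disproved by Tsoukalas et al.\ \cite{Tsoukalas}. A refinement of their construction, from the discussion at \cite{Bloom}, gives
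\begin{equation}\label{eq:previous}
  A(x)\geq \frac{x}{(\log x)^{O(\log_3x)}}
\end{equation}
for all large $x$. Here $\log_k$ always means the $k$-fold iterated natural logarithm. We know of no published upper bound beyond $o(x)$ without a coprimality assumption. The corresponding finite problem for $r=2$ was solved by Bedert \cite{Bedert}.

We improve \eqref{eq:previous} and prove a matching upper bound, for every $r$. For real $c$ and large $x$, put
\[
  \Delta_c(x)=\frac{\log_2x\,\log_3x}{\log_4x-\log_5x+c}.
\]

\begin{theorem}\label{thm:main}
For each $r\geq2$ there is a constant $C>0$ for which the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ has property $P_r$, then $A(x)\leq xe^{-\Delta_C(x)}$ for all positive integers $x$ outside a set of logarithmic density zero.
\item Some set $A$ with property $P_r$ satisfies $A(x)\geq xe^{-\Delta_{-C}(x)}$ for all large $x$.
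\end{enumerate}
\end{theorem}

In particular, the fastest growth that can be sustained is
\[
  \frac{x}{(\log x)^{(1+o(1))\log_3x/\log_4x}},
\]
whatever the value of $r$. The set in (ii) also avoids sums with repeated terms, so the answer is the same if the $b_i$ are allowed to coincide.

We deduce the theorem from a statement about dyadic blocks. For $j\geq0$ let $A_j=A\cap[2^j,2^{j+1})$, and call the index $j$ \emph{$L$-dense} if $|A_j|\geq e^{-L}2^j$. Put
\[
  F_c(L)=\exp\left(\frac{L}{\log L}\bigl(\log_2L-\log_3L+c\bigr)\right).
\]

\begin{theorem}\label{thm:blocks}
For each $r\geq2$ there are constants $C_0,L_0,j_0>0$ for which the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ has property $P_r$ and $L\geq L_0$, then at most $F_{C_0}(L)$ indices are $L$-dense.
\item There is a set $A$ with property $P_r$ such that, for every $L\geq L_0$, all indices $j$ with $j_0\leq j\leq F_{-C_0}(L)$ are $L$-dense.
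\end{enumerate}
\end{theorem}

Implicit constants, and the meaning of ``large'', depend only on $r$. We write $\omega(d)$ for the number of distinct prime factors of $d$, $\tau(d)$ for the number of its divisors, and $v_p(d)$ for the exponent of $p$ in $d$.

\begin{remark}[Method]
The folding viewpoint comes from Cipollini's solution \cite{Cipollini} of a pairwise-sums problem of Erd\H{o}s and S\'os. There one folds the set modulo one of its own elements, the pivot, so that the forbidden configuration becomes an additive restriction in a cyclic group. A separate packing lemma then bounds what this restriction allows. For $r=2$ our restriction is the condition $x+y\neq m$ of that paper. One pivot saves only a constant factor here, so we fold around all the pivots in a dense block and merge the resulting restrictions into a single one with a small modulus. Our packing lemma, Lemma~\ref{lem:packing}, bounds the number of these moduli.
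\end{remark}

\section{The folded packing lemma}

We begin with an inequality on a product $G=G_1\times\cdots\times G_s$ of finite abelian groups. Let $f_1,\ldots,f_r\colon G\to[0,1]$ and $W\subseteq\{1,\ldots,s\}$. Define $\Lambda^W(f_1,\ldots,f_r)$ to be the average of $f_1(x_1)\cdots f_r(x_r)$ over all $(x_1,\ldots,x_r)\in G^r$ whose sum vanishes in every coordinate belonging to $W$. For $0<\theta\leq1$, put
\begin{equation}\label{eq:rho}
  \rho=1-2^{-\theta}.
\end{equation}
By concavity, $\rho\geq\theta/2$.

\begin{lemma}[Product lemma]\label{lem:product}
If $W$ contains each coordinate independently with probability $\rho$, then
\[
  \E_W\bigl[\Lambda^W(f_1,\ldots,f_r)^\theta\bigr]\geq\mu^{2\theta},
  \qquad\text{where }\mu=\prod_{i=1}^r\E f_i.
\]
\end{lemma}

\begin{proof}
The proof is by induction on $s$. For $s=0$ the left side is $\mu^\theta\geq\mu^{2\theta}$. Let $s\geq1$, and assume as we may that $\mu>0$. For $u\in G_s$, let $f_{i,u}$ be the function obtained from $f_i$ by fixing its last coordinate to be $u$, and put
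\[
  g_i(u)=\frac{\E f_{i,u}}{\E f_i}.
\]
Then $g_i\geq0$ has mean $1$. Let $\sigma_i^2$ be its variance.

Condition on whether $s\in W$, and write $W'=W\setminus\{s\}$. Let $\nu$ be the uniform measure on $G_s^r$ if $s\notin W$, and the uniform measure on the tuples with sum zero if $s\in W$. In both cases
\[
  \Lambda^W(f_1,\ldots,f_r)=\E_{u\sim\nu}\,\Lambda^{W'}(f_{1,u_1},\ldots,f_{r,u_r}).
\]
By the reverse Minkowski inequality, $Z\mapsto(\E Z^\theta)^{1/\theta}$ is concave on nonnegative random variables. The induction hypothesis therefore gives
\begin{equation}\label{eq:step}
  \E_{W'}\bigl[\Lambda^W(f_1,\ldots,f_r)^\theta\bigr]
  \geq\mu^{2\theta}\left(\E_{u\sim\nu}\prod_{i=1}^rg_i(u_i)^2\right)^\theta.
\end{equation}

\smallskip
\noindent\textbf{Case 1: $s\notin W$.}
The average on the right of \eqref{eq:step} is $\prod_i(1+\sigma_i^2)$. Denote this number by $1+v$, so that $v\geq\sigma_1^2+\sigma_2^2$.

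\smallskip
\noindent\textbf{Case 2: $s\in W$.}
All normalized Fourier coefficients of $g_i$ have modulus at most $1$. Hence Cauchy--Schwarz and Parseval give
\[
  \E_{u\sim\nu}\prod_{i=1}^rg_i(u_i)
  =\sum_\chi\prod_{i=1}^r\widehat g_i(\chi)
  \geq1-\sigma_1\sigma_2\geq1-\frac v2.
\]
If $v\leq1$, the average in \eqref{eq:step} is thus at least $(1-v/2)^2\geq1-v$. If $v>1$, we use only that it is nonnegative.

\smallskip
It now suffices to check that
\[
  \phi(v)=(1-\rho)(1+v)^\theta+\rho\max(1-v,0)^\theta\geq1
\]
for all $v\geq0$. This holds because $\phi$ is concave on $[0,1]$, is increasing on $[1,\infty)$, and has $\phi(0)=\phi(1)=1$ by \eqref{eq:rho}.
\end{proof}

We turn to cyclic groups. For $f_1,\ldots,f_r\colon\Z/M\Z\to[0,1]$ and $m\mid M$, let $\Lambda_m(f_1,\ldots,f_r)$ be the average of $f_1(x_1)\cdots f_r(x_r)$ over all tuples with
\[
  x_1+\cdots+x_r\equiv0\pmod m.
\]
When all the functions equal $f$, we write $\Lambda_m(f)$, and likewise $\Lambda^W(f)$.

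\begin{lemma}[Change of modulus]\label{lem:modulus}
Let $f\colon\Z/M\Z\to[0,1]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d\mid m$ and $m\mid M$, then $\Lambda_m(f)\leq\Lambda_d(f)^{1/r}$.
\item If $M=dq_1\cdots q_s$, where $s\geq1$ and $q_1,\ldots,q_s$ are pairwise coprime positive integers, then
\[
  \Lambda_d(f)\leq e^{-s/16}+2^s\sum_{t=1}^s\Lambda_{dq_t}(f).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z_1,\ldots,z_{r-1}$ independently and uniformly from $\{0,\ldots,d-1\}$, and put $z_r=-z_1-\cdots-z_{r-1}$. For $w\in\Z/(M/d)\Z$ let $f_i^z(w)=f(z_i+dw)$, and set $\mu(z)=\prod_i\E f_i^z$. Every tuple whose sum is divisible by $d$ has a unique expression $x_i=z_i+dw_i$, and then $\sum x_i=d\sum w_i$. So for each $q\mid M/d$,
\begin{equation}\label{eq:fibres}
  \Lambda_{dq}(f)=\E_z\,\Lambda_q(f_1^z,\ldots,f_r^z).
\end{equation}
Taking $q=1$ gives $\Lambda_d(f)=\E_z\,\mu(z)$.

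Since $r\geq2$, each variable in the average defining $\Lambda_q$ is uniformly distributed. Hence
\[
  \Lambda_q(f_1^z,\ldots,f_r^z)\leq\min_i\E f_i^z\leq\mu(z)^{1/r},
\]
and (a) follows from \eqref{eq:fibres} and Jensen's inequality.

For (b), identify $\Z/(M/d)\Z$ with $\prod_t\Z/q_t\Z$. Suppose that $z$ satisfies
\begin{equation}\label{eq:goodfibre}
  \Lambda_{q_t}(f_1^z,\ldots,f_r^z)\leq2^{-s}\qquad(1\leq t\leq s).
\end{equation}
Apply Lemma~\ref{lem:product} with $\theta=1/s$. The event $|W|=1$ has probability $s\rho(1-\rho)^{s-1}\geq1/4$. On this event $(\Lambda^W)^\theta\leq1/2$, and otherwise $(\Lambda^W)^\theta\leq1$. Thus $\mu(z)^{2/s}\leq7/8$, which gives $\mu(z)\leq e^{-s/16}$. By \eqref{eq:fibres} and Markov's inequality, \eqref{eq:goodfibre} fails with probability at most $2^s\sum_t\Lambda_{dq_t}(f)$. Since $\mu(z)\leq1$ always, (b) follows.
\end{proof}

\begin{lemma}[Folded packing lemma]\label{lem:packing}
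Let $d_1,\ldots,d_n$ divide $M$, let $f_1,\ldots,f_n\colon\Z/M\Z\to[0,1]$, and let $\delta_l$ be the mean of $f_l$ on the multiples of $d_l$. Suppose that
\[
  \Lambda_{d_i}(f_l)\leq\varepsilon\qquad(1\leq i<l\leq n).
\]
Then, for $0<\theta\leq1$ and $\rho$ as in \eqref{eq:rho},
\[
  \sum_{l=1}^n\frac{\rho^{\omega(d_l)}}{\tau(d_l)^2}
  \left(\delta_l^{2r\theta}-\bigl(d_l^{\,r-1}\varepsilon^{1/r}\bigr)^\theta\right)\leq1.
\]
\end{lemma}

\begin{proof}
For the primes $p\mid M$, choose independent exponents $k_p$ with
\[
  \Prob(k_p=0)=1-\rho,\qquad \Prob(k_p=k)=\frac{\rho}{k(k+1)}\quad(k\geq1),
\]
and put $w=\gcd(M,\prod_pp^{k_p})$. Let $E_l$ be the event that $l$ is the least index with $d_l\mid w$. These events are disjoint, so it is enough to show that $\Prob(E_l)$ is at least the $l$th summand.

Fix $l$ and write $d=d_l$. Let $D$ be the event that $k_p=v_p(d)$ for every $p\mid d$. Then
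\begin{equation}\label{eq:probD}
  \Prob(D)\geq\rho^{\omega(d)}\tau(d)^{-2}.
\end{equation}
Write
\[
  \Z/M\Z=\Z/M'\Z\times G,\qquad
  M'=\prod_{p\mid d}p^{v_p(M)},\qquad
  G=\prod_{p\mid M,\ p\nmid d}\Z/p^{v_p(M)}\Z.
\]
For $y\in G$, let $\bar f(y)$ be the mean of $f_l(x,y)$ over the multiples $x$ of $d$ in $\Z/M'\Z$. Then $\E\bar f=\delta_l$. Put
\[
  W=\{p\mid M:p\nmid d,\ k_p>0\},\qquad m=d\prod_{p\in W}p^{v_p(M)}.
\]
In the average defining $\Lambda_m(f_l)$, all $r$ variables are divisible by $d$ with probability $d^{1-r}$, and the conditional average on this event is $\Lambda^W(\bar f)$. Hence
\[
  \Lambda^W(\bar f)\leq d^{r-1}\Lambda_m(f_l).
\]

On $D$ we have $d\mid w$ and $w\mid m$. If $D$ occurs and $E_l$ does not, then $d_i\mid m$ for some $i<l$, and Lemma~\ref{lem:modulus}(a) gives $\Lambda^W(\bar f)\leq d^{r-1}\varepsilon^{1/r}$. The set $W$ is independent of $D$, so Lemma~\ref{lem:product} yields
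\[
  \delta_l^{2r\theta}\leq\E\bigl[\Lambda^W(\bar f)^\theta\bigm|D\bigr]
  \leq\Prob(E_l\mid D)+\bigl(d^{r-1}\varepsilon^{1/r}\bigr)^\theta.
\]
With \eqref{eq:probD}, this is the required bound for $\Prob(E_l)$.
\end{proof}

\section{Folding around the pivots of a dense block}

Let $A$ have property $P_r$. For a block $U=A_j$, with $N=2^j$, define
\[
  \lambda_m(U)=\frac m{N^r}\,\#\{(b_1,\ldots,b_r)\in U^r:m\mid b_1+\cdots+b_r\}.
\]
For $M\leq N$, the \emph{fold} of $U$ modulo $M$ is the function
\[
  f(x)=\frac M{2N}\,\#\{b\in U:b\equiv x\pmod M\}
\]
on $\Z/M\Z$. It takes values in $[0,1]$. For $m\mid M$, its mean on the multiples of $m$ is $m|U\cap m\Z|/(2N)$, and
\begin{equation}\label{eq:fold}
  \Lambda_m(f)=2^{-r}\lambda_m(U).
\end{equation}

Given $Q\geq1$, let $m(a)$ be the least common multiple of those divisors of $a$ which are at most $Q$. The next lemma shows that, on average, the restriction imposed by a pivot $a$ already holds modulo $m(a)$.

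\begin{lemma}[Folding lemma]\label{lem:folding}
If $U=A_j$, $N=2^j$ and $1\leq X\leq N$, then
\[
  \sum_{a\in A,\ a<X}\lambda_{m(a)}(U)\ll X\left(\frac1Q+\frac XN\right).
\]
\end{lemma}

\begin{proof}
Let $a\in A$ with $a<X$. By property $P_r$, every tuple counted by $\lambda_a(U)$ has two equal entries. Therefore
\begin{equation}\label{eq:pivot}
  \lambda_a(U)\leq\binom r2\frac XN.
\end{equation}
Put
\[
  S(\xi)=\frac1N\sum_{b\in U}e^{2\pi ib\xi},\qquad
  V(q)=\sum_{\substack{c\bmod q\\(c,q)=1}}|S(c/q)|^2.
\]
Orthogonality gives
\[
  \lambda_m(U)=\sum_{q\mid m}\ \sum_{\substack{c\bmod q\\(c,q)=1}}S(c/q)^r.
\]
Now $m(a)\mid a$, every divisor $q\leq Q$ of $a$ divides $m(a)$, and $|S|^r\leq|S|^2$. Consequently
\begin{equation}\label{eq:truncate}
  \lambda_{m(a)}(U)\leq\lambda_a(U)+\sum_{q\mid a,\ q>Q}V(q).
\end{equation}
The large sieve inequality \cite{MV}, for a set $U$ contained in $N$ consecutive integers, states that
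\[
  \sum_{q\leq R}V(q)\leq\frac{(N+R^2)|U|}{N^2}\leq1+\frac{R^2}N.
\]
We apply it on the ranges $R<q\leq2R$, for those $R\in\{Q,2Q,4Q,\ldots\}$ which are less than $X$. This gives
\[
  \sum_{a<X}\ \sum_{q\mid a,\ q>Q}V(q)
  \leq X\sum_{Q<q<X}\frac{V(q)}q
  \leq X\left(\frac2Q+\frac{8X}N\right).
\]
To finish, sum \eqref{eq:truncate} over the pivots and use \eqref{eq:pivot}.
\end{proof}

A dense block has enough pivots for us to replace the numbers $m(a)$ by one common divisor of many of them. From now on $L$ is large, and
\[
  T=\frac L{(\log L)^2}.
\]

\begin{lemma}[Common modulus lemma]\label{lem:common}
Let $j$ be $L$-dense, and let $J$ be a set of at most $e^L$ indices, each at least $j+L^7$. There is a positive integer $d\leq e^{25L}$ such that
\begin{equation}\label{eq:heavy}
  \frac{d\,|A_j\cap d\Z|}{2^j}\geq T^{\omega(d)}e^{-L-L/\log L}
\end{equation}
and
\begin{equation}\label{eq:later}
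  \lambda_d(A_{j'})\leq e^{-L^2/20}\qquad(j'\in J).
\end{equation}
\end{lemma}

\begin{proof}
Put $N=2^j$, $Q=e^{L^3}$ and $y=L^8$. Call a positive integer \emph{smooth} if all its prime factors are at most $y$, and \emph{rough} if they all exceed $y$. The integer $1$ is both. Let $g(a)$ be the largest smooth divisor of $m(a)$.

Let $\mathcal G$ be the set of $a\in A_j$ for which
\begin{equation}\label{eq:good}
  \omega(m(a))\leq L,\qquad g(a)\leq e^{20L},\qquad
  \lambda_{m(a)}(A_{j'})\leq Q^{-1/2}\quad(j'\in J).
\end{equation}
We count the elements which fail each condition. By Mertens' theorem, $\sum_{p\leq Q}1/p\leq4\log L$. So, with $k=\lceil L\rceil$, the first condition fails for at most $2N(4\log L)^k/k!$ elements. The second fails for at most
\[
  \sum_{\substack{g>e^{20L}\\ g\text{ smooth}}}\frac{2N}g
  \leq2Ne^{-2L}\prod_{p\leq y}\bigl(1-p^{-9/10}\bigr)^{-1}
  \leq Ne^{-2L+O(L^{4/5})}
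\]
elements. By Lemma~\ref{lem:folding}, applied to each $A_{j'}$ with $X=2^{j+1}$, the third fails for $O(Ne^LQ^{-1/2})$ elements. All three counts are $o(e^{-L}N)$. Hence
\[
  |\mathcal G|\geq\tfrac12e^{-L}N.
\]

We choose the smooth part of $d$ first. Let $\mathcal G_g=\{a\in\mathcal G:g(a)=g\}$. These sets partition $\mathcal G$, while
\[
  \sum_{g\text{ smooth}}\frac{T^{\omega(g)}}g
  =\prod_{p\leq y}\left(1+\frac T{p-1}\right)
  \leq e^{O(T\log_2L)}\leq\tfrac12e^{L/\log L}.
\]
So some smooth $g$ satisfies
\[
  \frac{g|\mathcal G_g|}N\geq T^{\omega(g)}e^{-L-L/\log L}.
\]
Fix this $g$. Since $\mathcal G_g$ is nonempty, $g\leq e^{20L}$.

For rough $h$, let $H_h=\{a\in\mathcal G_g:h\mid m(a)\}$. Choose $h$ to maximize $h^{1/2}|H_h|$, and put
\[
  H=H_h,\qquad d=gh.
\]
Every element of $H$ is a multiple of $d$ below $2N$. Comparing $h$ with $1$, we get
\[
  2\geq\frac{d|H|}N\geq h^{1/2}\,\frac{g|\mathcal G_g|}N
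  \geq h^{1/2}T^{\omega(g)}e^{-L-L/\log L}.
\]
Thus $h\leq e^{5L}$ and $d\leq e^{25L}$. As $h$ is rough, $h^{1/2}\geq T^{\omega(h)}$, and \eqref{eq:heavy} follows too.

It remains to prove \eqref{eq:later}. For $a\in H$, the quotient $q(a)=m(a)/d$ is rough and has at most $L$ distinct prime factors. By the maximality of $h$, a given prime $p>y$ divides $q(a)$ for only
\[
  |H_{hp}|\leq p^{-1/2}|H|\leq L^{-4}|H|
\]
elements $a\in H$. Put $s=\lceil L^2\rceil$. Since $sL\cdot L^{-4}<1$, we can choose $a_1,\ldots,a_s\in H$ one after another so that the numbers $q_t=q(a_t)$ are pairwise coprime. The value $q_t=1$ may occur more than once.

Each prime power dividing $m(a_t)$ is at most $Q$, so $dq_t=m(a_t)\leq Q^L$. Hence, for $j'\in J$,
\[
  M=dq_1\cdots q_s\leq Q^{Ls}\leq2^{L^7}\leq2^{j'}.
\]
Apply Lemma~\ref{lem:modulus}(b) to the fold of $A_{j'}$ modulo $M$. By \eqref{eq:fold} and \eqref{eq:good},
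\[
  \lambda_d(A_{j'})\leq2^re^{-s/16}+s2^sQ^{-1/2}\leq e^{-L^2/20}.\qedhere
\]
\end{proof}

\section{The upper bound}

Let $A$ have property $P_r$. We first count its dense blocks and then pass to $A(x)$.

\subsection{The number of dense blocks}
Suppose that $n\leq e^L$ and that $j_1<\cdots<j_n$ are $L$-dense indices with
\begin{equation}\label{eq:spaced}
  j_1\geq nL^7,\qquad j_{l+1}-j_l\geq L^7\quad(1\leq l<n).
\end{equation}
We claim that $n\leq F_{C_1}(L)$ for a constant $C_1=C_1(r)$.

Let $d_i$ be the modulus given by Lemma~\ref{lem:common} for $j=j_i$ and $J=\{j_l:l>i\}$. Then
\[
  M=d_1\cdots d_n\leq e^{25Ln}\leq2^{j_1},
\]
so we may take $f_l$ to be the fold of $A_{j_l}$ modulo $M$. By \eqref{eq:fold} and \eqref{eq:later}, Lemma~\ref{lem:packing} applies with $\varepsilon=e^{-L^2/20}$. By \eqref{eq:heavy}, the means in that lemma satisfy
\begin{equation}\label{eq:delta}
  \delta_l\geq\tfrac12T^{\omega(d_l)}e^{-L-L/\log L}\geq e^{-2L}.
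\end{equation}

Choose
\[
  \kappa=\frac{\log_2L-\log_3L+\log(4r)+1}{\log L},\qquad \theta=\frac\kappa{2r}.
\]
The term subtracted in Lemma~\ref{lem:packing} is at most half of $\delta_l^{2r\theta}$, because
\[
  \left(\frac{d_l^{\,r-1}\varepsilon^{1/r}}{\delta_l^{2r}}\right)^\theta
  \leq\exp\left(\theta\Bigl(29rL-\frac{L^2}{20r}\Bigr)\right)\leq\frac12.
\]
Therefore
\begin{equation}\label{eq:packed}
  \sum_{l=1}^n\frac{\rho^{\omega(d_l)}\delta_l^\kappa}{\tau(d_l)^2}\leq2.
\end{equation}

Our choice of $\kappa$ removes the dependence on $\omega(d_l)$. Indeed,
\begin{align*}
  \log\rho&\geq\log\frac\kappa{4r}=-\log_2L+\log_3L-\log(4r)+o(1),\\
  \kappa\log T&=\log_2L-\log_3L+\log(4r)+1+o(1),
\end{align*}
so $\rho T^\kappa\geq1$. With \eqref{eq:delta}, this gives
\[
  \rho^{\omega(d_l)}\delta_l^\kappa\geq\tfrac12e^{-\kappa(L+L/\log L)}.
\]
The divisor bound $\max_{d\leq Y}\log\tau(d)\ll\log Y/\log_2Y$ (see \cite[Theorem 317]{HW}) shows that $\tau(d_l)\leq e^{O(L/\log L)}$. Inserting both estimates in \eqref{eq:packed}, we find
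\[
  \log n\leq\kappa L+O\left(\frac L{\log L}\right)
  =\frac L{\log L}\bigl(\log_2L-\log_3L+O(1)\bigr),
\]
as claimed.

Now take $n=\lfloor F_{C_1}(L)\rfloor+1$, which is at most $e^L$, and put $b=\lceil L^7\rceil$. Suppose that at least $2nb$ indices are $L$-dense. Discarding the first $nb$ of them and keeping every $b$th one of the next $nb$ gives $n$ indices satisfying \eqref{eq:spaced}, contrary to the claim. Hence fewer than $2nb\leq F_{C_1+1}(L)$ indices are $L$-dense. This is Theorem~\ref{thm:blocks}(i).

\subsection{The counting function}
Fix real numbers $c,c'$. If $L=\Delta_c(x)$, then
\[
  \log L=\log_3x+O(\log_4x),\qquad
  \log_2L-\log_3L=\log_4x-\log_5x+o(1).
\]
Substituting in the definition of $F_{c'}$ gives
\begin{equation}\label{eq:invert}
  F_{c'}(\Delta_c(x))=(\log x)^{1+(c'-c+o(1))/\log_4x}.
\end{equation}
Note also that $\Delta_c$ is eventually increasing and that $\Delta_c(x)-\Delta_{c+1}(x)\to\infty$.

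Let $X$ be large and put $L=\Delta_{C_0+1}(X)$. Call $j$ \emph{exceptional} if some index in $[j-2L,j]$ is $L$-dense. By Theorem~\ref{thm:blocks}(i) and \eqref{eq:invert}, the number of exceptional indices is at most
\[
  (2L+1)F_{C_0}(L)=o(\log X).
\]
If $x\leq X$ is large and $x\in[2^j,2^{j+1})$ with $j$ not exceptional, then
\[
  A(x)\leq2^{j-2L+1}+e^{-L}2^{j+1}\leq4xe^{-L}\leq xe^{-\Delta_{C_0+2}(x)}.
\]
So the integers $x\leq X$ which violate the last bound lie in $o(\log X)$ dyadic intervals. Letting $X\to\infty$ proves Theorem~\ref{thm:main}(i) with $C=C_0+2$.

\section{Sharpness}

Let $p_1<p_2<\cdots$ be the primes greater than $r$. Fix a large integer $k_0$, and for $k\geq k_0$ put
\[
  t_k=\left\lceil\frac{k\log k}{\log_2k}\right\rceil,\qquad
  R_k=\{p_1,\ldots,p_{2t_k}\}.
\]
Thus $t_k\geq2k$ and $R_k\subseteq R_{k+1}$. A \emph{label of level $k$} is a set consisting of $p_{2k}$ and any $k$ of the primes $p_1,p_3,\ldots,p_{2t_k-1}$. There are $\binom{t_k}k$ such labels, all contained in $R_k$. No label contains another: labels of the same level have the same size, and labels of different levels have different primes of even index.

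List all the labels as $S_0,S_1,\ldots$ in nondecreasing order of level, and let $k(j)$ be the level of $S_j$. Let $A_j$ consist of the integers $x\in[2^j,(1+1/r)2^j)$ such that
\[
  p\mid x\quad(p\in S_j),\qquad
  1\leq(x\bmod p)\leq\frac{p-1}r\quad(p\in R_{k(j)}\setminus S_j).
\]
Put $A=\bigcup_jA_j$.

We check property $P_r$. Let $a\in A_i$, let $b_1,\ldots,b_r\in A$ exceed $a$, with repetitions allowed, and let $A_j$ be the last block containing one of them. If $j=i$, then
\[
  ra<b_1+\cdots+b_r<(r+1)2^i\leq(r+1)a.
\]
If $j>i$, choose $p\in S_i\setminus S_j$. Then $p\in R_{k(l)}$ for every $l\geq i$. So the residues of $b_1,\ldots,b_r$ modulo $p$ all lie in $[0,(p-1)/r]$, and at least one is nonzero. Hence $p$ divides $a$ but not $b_1+\cdots+b_r$. In neither case does $a$ divide the sum.

Next we estimate $|A_j|$ for large $j$. Write $k=k(j)$. By Chebyshev's estimate, every prime in $R_k$ is at most $k(\log k)^2$. The congruence conditions therefore have period $\exp(O(k(\log k)^2))$. On the other hand,
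\[
  j\geq\binom{t_{k-1}}{k-1}\geq2^{k-1},
\]
so the period is less than $2^j/r$. Each prime in $R_k\setminus S_j$ admits at least a proportion $1/(2r)$ of the residue classes. By the Chinese remainder theorem, there are constants $C_2,j_0>0$ such that for all $j\geq j_0$,
\begin{equation}\label{eq:construction}
  \frac{|A_j|}{2^j}\geq\frac1{2r}\bigl(k(\log k)^2\bigr)^{-k-1}(2r)^{-2t_k}\geq e^{-\psi(k)},
  \qquad \psi(k)=k\log k\left(1+\frac{C_2}{\log_2k}\right).
\end{equation}

Given large $L$, put
\[
  K=\left\lfloor\frac L{\log L}\left(1-\frac{2C_2}{\log_2L}\right)\right\rfloor.
\]
The function $\psi$ is increasing for $k\geq k_0$, and $\psi(K)\leq L$. Every $j<\binom{t_K}K$ has $k(j)\leq K$. Thus \eqref{eq:construction} shows that all indices $j$ with $j_0\leq j<\binom{t_K}K$ are $L$-dense. Since
\[
  \log\binom{t_K}K\geq K\log\frac{t_K}K\geq K(\log_2K-\log_3K)
  \geq\frac L{\log L}\bigl(\log_2L-\log_3L-O(1)\bigr),
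\]
Theorem~\ref{thm:blocks}(ii) follows, after increasing $C_0$ if necessary.

Finally, let $x$ be large and take $L=\Delta_{-C_0-1}(x)$. By \eqref{eq:invert}, $F_{-C_0}(L)\geq2\log x$. The largest $j$ with $2^{j+1}\leq x$ is therefore $L$-dense, and
\[
  A(x)\geq|A_j|\geq\tfrac14xe^{-L}\geq xe^{-\Delta_{-C_0-2}(x)}.
\]
This proves Theorem~\ref{thm:main}(ii).

\section*{Acknowledgements}
Besides the folding viewpoint taken from \cite{Cipollini}, the proof uses several earlier ideas. Reduction modulo an element of the set is standard in work on property P; see for example \cite{Bedert}. The large sieve was applied to this property in \cite{Schoen,Baier}. The averaging in Lemma~\ref{lem:folding} is the one in the usual proof of the Barban--Davenport--Halberstam theorem \cite[Chapter 29]{Davenport}. Lemma~\ref{lem:product} is an inequality of reverse hypercontractive type, and its induction follows the standard tensorization for such inequalities \cite{Borell,MOS}. The disjoint events in Lemma~\ref{lem:packing} are modelled on the set-pair inequalities of Bollob\'as \cite{Bollobas} and Tuza \cite{Tuza}. The choice of $h$ in Lemma~\ref{lem:common} is the passage to a spread family used for sunflowers \cite{ALWZ}. The use of short blocks labelled by congruence conditions comes from \cite{Tsoukalas} and the discussion at \cite{Bloom}. Our gain over \eqref{eq:previous} comes from the choice of labels, which impose divisibility at only a small proportion of the primes.

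\end{document}
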